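\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Proper distinguishing colorings of graphs of bounded valence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distinguishing chromatic number $\chi_D(G)$ is the least number of colors in a proper coloring of $G$ that no non-identity automorphism preserves. Let $G$ be connected, finite or infinite, with maximum valence $\Delta\ge3$. We prove that $\chi_D(G)\le2\Delta-2$ unless $G$ is $K_{\Delta-1,\Delta}$ or $K_{\Delta,\Delta}$. We also show that the factor 2 is caused only by vertices with equal neighborhoods: if at most $t$ vertices have the same neighborhood, then $\chi_D(G)\le\Delta+t+O(\log\Delta)$. For graphs of infinite motion we obtain $\chi_D(G)\le\Delta+1$. This settles a conjecture of Collins and Trenk and two conjectures of Imrich, Kalinowski, Pil\'sniak and Shekarriz. Finally, for finite graphs $\chi_D(G)$ exceeds the distinguishing number by at most the degeneracy.
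\end{abstract}

\section{Introduction}

A vertex coloring of a graph $G$ is \emph{distinguishing} if the identity is the only automorphism that preserves it. The least number of colors in such a coloring is the distinguishing number $D(G)$. If adjacent vertices must receive different colors, the least number is the \emph{distinguishing chromatic number} $\chi_D(G)$. The first notion goes back to Babai \cite{B77} and to Albertson and Collins \cite{AC}, the second to Collins and Trenk \cite{CT}.

H\"uning, Imrich, Kloas, Schreiber and Tucker \cite{H} determined $D(G)$ for all connected graphs of maximum valence 3. In their Question 6 they ask what happens for proper colorings. We answer this question and treat all valences.

Our first motivation is the analogue of Brooks' theorem in \cite{CT}: a finite connected graph of maximum valence $\Delta$ has $\chi_D(G)\le2\Delta$, with equality only for $K_{\Delta,\Delta}$ and $C_6$. Collins and Trenk conjectured that the value $2\Delta-1$ does not occur. Laflamme and Seyffarth \cite{LS} pointed out the exception $K_{\Delta-1,\Delta}$ and, for $\Delta\ge3$, proved the corrected conjecture for bipartite graphs. For infinite graphs, Imrich, Kalinowski, Pil\'sniak and Shekarriz \cite{IKPS} proved the bound $2\Delta-1$ and conjectured $2\Delta-2$. Bounds close to $\Delta$ are known when short cycles or other small subgraphs are excluded \cite{BKPS,C}. In particular, Cranston \cite{C} proved $\chi_D(G)\le\Delta+1$ for finite connected graphs $G\ne C_6$ of girth at least 5.

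Our second motivation concerns motion. The \emph{motion} of $G$ is the least number of vertices moved by a non-identity automorphism. Tucker \cite{T} conjectured, and Babai \cite{B22} proved, that connected locally finite graphs of infinite motion have $D(G)\le2$. For proper colorings this gives only $2\chi(G)$ colors. It was conjectured in \cite{IKPS} that $\Delta+1$ colors suffice, and this was proved there for $\Delta\le3$.

There is one evident reason for $\chi_D(G)$ to be large. Two distinct vertices are \emph{twins} if they have the same neighbors. Twins are non-adjacent, but a distinguishing coloring must give them different colors. A \emph{twin class} is a maximal set of vertices with the same neighbors. If $t$ divides $\Delta$, the complete multipartite graph of valence $\Delta$ with parts of size $t$ has $\chi_D=\Delta+t$. Part (b) below shows that, up to a logarithmic term, nothing worse can happen.

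\begin{theorem}[Main Theorem]\label{main}
Let $G$ be a finite or infinite connected graph of maximum valence $\Delta\ge3$, and let $t$ be the largest size of a twin class.
\begin{enumerate}
\item[(a)] $\chi_D(G)\le2\Delta-2$, unless $G$ is $K_{\Delta-1,\Delta}$ or $K_{\Delta,\Delta}$.
\item[(b)] $\chi_D(G)\le\Delta+t+10\log_2\Delta+22$.
\item[(c)] If $G$ is infinite and has infinite motion, then $\chi_D(G)\le\Delta+1$.
\end{enumerate}
\end{theorem}

The two exceptions in (a) need $2\Delta-1$ and $2\Delta$ colors. The value $2\Delta-2$ is attained for every $\Delta\ge3$, by finite graphs \cite{CT} and by infinite ones \cite{IKPS}. For graphs without twins, (b) asymptotically halves the previous bound and is asymptotically best possible. We do not know whether its logarithmic term is needed.

The proof of (c) rests on a general way of making a distinguishing coloring proper. A finite graph is \emph{$k$-degenerate} if its vertices can be listed so that each has at most $k$ earlier neighbors. A product coloring shows that such a graph has $\chi_D(G)\le(k+1)D(G)$. In fact the cost of being proper is additive.

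\begin{theorem}\label{add}
Every finite $k$-degenerate graph satisfies $\chi_D(G)\le D(G)+k$. Moreover, it has a proper distinguishing coloring from arbitrary lists of size $D(G)+k$.
\end{theorem}

Equality holds for $K_{k,n}$ whenever $n>k$. The case of trees was known; see \cite{CT,F}. The proof extends the recent theorem of Lei, Wang and Zhao \cite{LWZ} that lists of size $D(G)$ suffice for a distinguishing coloring that need not be proper.

Section 2 lists some consequences. Section 3 describes a greedy coloring that grows from a small precolored set, and Section 4 chooses that set so as to prove (a). Section 5 proves (b), Section 6 proves Theorem \ref{add}, and Section 7 proves (c). Section 8 contains questions.

\section{Corollaries}

The first corollary answers Question 6 of \cite{H}.

\begin{corollary}
Among finite or infinite connected graphs of maximum valence 3, only $K_{3,3}$ has $\chi_D=6$ and only $K_{2,3}$ has $\chi_D=5$. All others have $\chi_D\le4$.
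\end{corollary}

Interchanging two twins is an automorphism that moves two vertices. Hence the smallest possible assumption on motion already removes the factor 2.

\begin{corollary}
A connected graph of maximum valence $\Delta\ge3$ and motion greater than 2 has $\chi_D(G)\le\Delta+O(\log\Delta)$.
\end{corollary}

Planar graphs are 5-degenerate, and finite connected graphs that are not regular are $(\Delta-1)$-degenerate. Theorem \ref{add} therefore gives the following.

\begin{corollary}
Every finite planar graph satisfies $D(G)\le\chi_D(G)\le D(G)+5$.
\end{corollary}

\begin{corollary}\label{nonreg}
Every finite connected graph that is not regular satisfies $\chi_D(G)\le\Delta+D(G)-1$.
\end{corollary}

\section{Canonical colorings rooted at a seed}

We write $N(v)$ for the set of neighbors of $v$ and $[q]$ for $\{1,\dots,q\}$. A vertex \emph{sees} the colors of its neighbors. A set is \emph{rainbow} if its vertices have distinct colors. A coloring \emph{fixes} a vertex if every color-preserving automorphism does.

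In this section and the next, $G$ is connected, $\Delta\ge3$, $G\ne K_{\Delta,\Delta}$, and $q=2\Delta-2$. As in \cite{CT,C,IKPS}, we color greedily outwards from a root and recognize the root by a local pattern. The main obstacle is the following kind of twin class.

A twin class is \emph{large} if it consists of $\Delta-1$ vertices of valence $\Delta$. Since $G\neq K_{\Delta,\Delta}$, no twin class contains $\Delta$ vertices of valence $\Delta$. A neighbor of a large class has at most one neighbor outside it, so every vertex is adjacent to at most one large class. Two adjacent large classes $X,X'$ are \emph{partners}. Each of them then has exactly one further neighbor. These two vertices are distinct, and we call them the \emph{ends} of $X$ and $X'$.

A \emph{seed} is a finite connected set $F$ of at least two vertices, properly colored from $[q]$, such that:
\begin{enumerate}
\item[(S1)] every large class lies in $F$ or is disjoint from $F$;
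\item[(S2)] a large class disjoint from $F$ sees at most $\Delta-1$ colors;
\item[(S3)] if two partners are disjoint from $F$ and both their ends lie in $F$, then the ends have different colors.
\end{enumerate}
We extend a seed by alternating two steps, beginning with a twin step. The colored set will remain connected.

\paragraph{Twin step.} Consider each uncolored large class $X$ that has a colored neighbor. If $X$ has no uncolored partner, give its vertices the $\Delta-1$ smallest colors that they do not see. This is possible by (S2). If $X$ has an uncolored partner $X'$, color $X\cup X'$ with all $q$ colors, so that neither class contains the color of its own end. This is possible by (S3). Afterwards no uncolored large class has a colored neighbor.

\paragraph{Orbit step.} Take an uncolored vertex nearest to $F$. Let $W$ be its orbit under the automorphisms that fix all colored vertices. The vertices of $W$ have the same nonempty set $Y$ of colored neighbors. Each vertex of $Y$ has a colored neighbor, so $|W|\le\Delta-1$. By the preceding twin step, $W$ meets no large class. Hence $|W|=\Delta-1$ and $|Y|=\Delta$ cannot both hold, and $|W|+|Y|\le q$. Give the vertices of $W$ the $|W|$ smallest colors that do not occur on $Y$.

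\medskip
After an orbit step, all colored neighbors of uncolored large classes lie in the rainbow set $W$. So (S1)--(S3) hold again for the colored set, and we can continue. Every vertex is eventually colored. We call the resulting proper coloring \emph{canonical}.

\begin{proposition}[Fixed Seed]\label{seed}
A canonical coloring that fixes every vertex of its seed is distinguishing.
\end{proposition}

\begin{proof}
Let $g$ preserve the coloring and fix all vertices colored before some step. In an orbit step, $g$ leaves $W$ invariant. In a twin step, $g$ leaves $X$ invariant, because $X$ is the only large class adjacent to a certain fixed vertex. Then it also leaves any partner of $X$ invariant. All these sets are rainbow, so $g$ fixes them pointwise, and we conclude by induction.
\end{proof}

The next statement is immediate from the two steps.

\begin{proposition}[Top Color]\label{top}
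Let $v\notin F$ have color $q$. Then $v$ sees at least $\Delta-1$ colors. Either $v$ lies in a large class, or it was colored in an orbit step in which $W\cup Y$ is rainbow and $(|W|,|Y|)$ is $(\Delta-1,\Delta-1)$ or $(\Delta-2,\Delta)$. In the last case $W$ lies in a twin class.
\end{proposition}

\section{Valence}

We now prove Theorem \ref{main}(a), assuming also that $G\ne K_{\Delta-1,\Delta}$. By Proposition \ref{seed}, it suffices to find a seed that is fixed pointwise by its canonical coloring. A few graphs will be colored directly.

\subsection{Valence at least 4}

\begin{theorem}
If $\Delta\ge4$, then $\chi_D(G)\le q$.
\end{theorem}

\begin{proof}
\emph{Case 1: $G$ has a subgraph $K_{\Delta-1,\Delta-1}$ with one side not contained in a twin class.}
Let $B$ be the other side, and let $A$ be the set of all vertices adjacent to every vertex of $B$. Then $3\le\Delta-1\le|A|\le\Delta$, and each vertex of $A$ has at most one neighbor outside $B$. There are non-adjacent $r,x\in A$ that are not twins. This is clear if $A$ is independent; otherwise take an end of an edge in $A$ and a vertex of $A$ not on that edge.

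Let $z_r,z_x$ be the neighbors of $r,x$ outside $B$, if they exist. At least one exists, and they are not equal. Put $F=A\cup N(r)\cup N(x)$. Color $B$ with $1,\dots,\Delta-1$, give $r$ and $x$ color $q$, and give the rest of $A$ distinct colors from $\Delta,\dots,q-1$. If $z_r$ or $z_x$ is still uncolored, color it properly from $[q-1]$, so that $z_r$ and $z_x$ have different colors. At most $\Delta<q-1$ of these colors are forbidden.

The set $F$ is a union of twin classes. Only $z_r$ and $z_x$ can be adjacent to a large class outside $F$, because the other vertices of $F$ have at least two neighbors in $F$. So $F$ is a seed.

We claim that $r,x$ is the only pair of vertices of color $q$ with at least $\Delta-1$ common neighbors. For $v\notin F$ of color $q$, let $W_v,Y_v$ be the sets from its orbit step. If $v$ lies in a large class, let $W_v$ be that class and put $Y_v=N(v)$. Thus $|W_v|\ge\Delta-2$, and $Y_v$ omits at most one neighbor of $v$.

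Suppose $v\notin F$ forms such a pair with $r$ or $x$. Then at least $\Delta-3\ge1$ of the common neighbors lie in $B\cap Y_v$. Such a vertex has at least $|A|+|W_v|\ge2\Delta-3>\Delta$ neighbors, which is impossible.

Suppose $v,v'\notin F$ form such a pair. Then some vertex $y$ lies in $Y_v\cap Y_{v'}$, and $W_v,W_{v'}$ are disjoint. Either one of these two sets is a large class, or $y$ has a further neighbor that was colored before both. Again $y$ has at least $2\Delta-3$ neighbors. This proves the claim.

The multisets of colors on $N(r)$ and $N(x)$ differ, so $r$ and $x$ are fixed. Then $B=N(r)\cap N(x)$ and $A$ are invariant, and all of $F$ is fixed.

\emph{Case 2: Case 1 does not hold, and some twin class has at most $\Delta-3$ vertices.}
Let $r$ lie in such a class. Give $r$ color $q$, and give its neighbors distinct colors from $[\Delta]$. This is a seed: for (S2), note that a large class with $\Delta$ neighbors in $N(r)$ would contain $r$. By Proposition \ref{top}, every other vertex of color $q$ lies in a twin class of size at least $\Delta-2$. So $r$ is fixed, and then so are its neighbors.

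\emph{Case 3: every twin class has at least $\Delta-2$ vertices.}
Let $H$ be the graph obtained by identifying the vertices of each twin class. It is connected and has no twins. Its maximum valence is at most 2, with equality only if $\Delta=4$. If $H=K_2$, then $G=K_{a,\Delta}$ with $a\le\Delta-2$, so $G$ has at most $q$ vertices.

Otherwise $\Delta=4$, and $H$ is neither $C_4$ nor the path on three vertices. Every vertex of $H$ then has a neighbor of valence 2, so every class has exactly two vertices. If $H=K_3$, then $G$ has $q=6$ vertices. If not, choose a path $T_0T_1T_2$ in $H$. Color $T_0$ with $\{5,6\}$. Color the classes of the bipartite graph $H-T_0$ properly with $\{1,2\}$ and $\{3,4\}$, giving $T_2$ the pair $\{3,4\}$. Then recolor $T_2$ with $\{3,5\}$. Now $T_0$ and $T_2$ are invariant, hence so is $T_1$, and hence so is every class. The coloring is proper and distinguishing.
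\end{proof}

\subsection{Valence 3}

Now $q=4$. By Proposition \ref{top}, a vertex of color 4 outside the seed sees at least two colors. If it is not in a large class, it either sees three colors or lies on a rainbow 4-cycle whose opposite vertex is in the same orbit of $\Aut(G)$.

\begin{lemma}
If $G$ has a large class, then $\chi_D(G)\le4$.
\end{lemma}

\begin{proof}
Let the class be $\{x,x'\}$, with neighbors $y_1,y_2,y_3$. These three do not all lie in one twin class, since $G\ne K_{2,3},K_{3,3}$. Let $z_i$ be the third neighbor of $y_i$, if there is one.

Suppose first that $y_2,y_3$ are twins or adjacent. Then $y_1$ is adjacent to neither, has no twin, and lies in no triangle. So it is not in the orbit of $y_2$ or $y_3$. Color $x,x',y_1,y_2,y_3,z_1$ with $1,2,4,3,4,1$. The vertex $z_1$ has no twin, and it is the only one of these vertices that can be adjacent to an uncolored large class. So we have a seed.

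Only $y_2$ and $y_3$ share two neighbors with $y_1$. Hence every other vertex of color 4 in the orbit of $y_1$ sees three colors, whereas $y_1$ sees two. So $y_1$ is fixed. Then $\{x,x'\}$ is invariant, and the whole seed is fixed.

Otherwise the $y_i$ are independent and no two are twins. The $z_i$ are then distinct, at most one is missing, and none has a twin. Color $x,x'$ with $4,3$, all $y_i$ with $1$, and $z_i$ with $i+1$. This is a seed unless some large class $\{w,w'\}$ is adjacent to all three $z_i$.

If it is a seed, then $x$ is the only vertex of color 4 that has a twin and sees just one color. So $x$ and $x'$ are fixed, and each $y_i$ is recognized by the color, or the absence, of $z_i$.

In the exceptional case $G$ has ten vertices. Color $x,x'$ with $1,2$, the $y_i$ with $3,3,4$, the $z_i$ with $1,2,1$, and $w,w'$ with $3,4$. The two large classes have different sets of colors, and the three edges $y_iz_i$ have different pairs of colors. So this coloring is distinguishing.
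\end{proof}

From now on $G$ contains no $K_{2,3}$, so (S1)--(S3) are vacuous.

\begin{lemma}
If $G$ contains a 4-cycle but no $K_{2,3}$, then $\chi_D(G)\le4$.
\end{lemma}

\begin{proof}
We may assume that $G$ has more than four vertices. We may also assume that $G$ is not the cube, which has $\chi_D\le4$ by \cite{LS}. Choose a 4-cycle $uhwh'$ such that $w$ has a neighbor $z_w$ off the cycle. Then $u,w$ are non-adjacent. The third neighbor $z_u$ of $u$, if it exists, is off the cycle and differs from $z_w$.

If $z_u$ exists, we can interchange the names $u,w$ or $h,h'$ so that
\begin{equation}\label{corner}
z_u\notin N(h)\quad\text{and}\quad N(z_u)\cap N(h')=\{u\}.
\end{equation}
Indeed, if $z_u$ is adjacent to one of $h,h'$, call that one $h'$; then \eqref{corner} holds. The same applies to $z_w$. In the remaining case, failure of \eqref{corner} for all four namings means that both $z_u$ and $z_w$ are adjacent to the third neighbors of $h$ and of $h'$. These third neighbors are distinct, and $G$ is the cube.

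Color $u,w,h,h',z_u,z_w$ with $4,4,1,2,1,3$. Then $w$ sees three colors, while $u$ sees two and lies on no rainbow 4-cycle. So $u$ is fixed, and hence so is $h'$. By \eqref{corner}, $h$ is the only neighbor of $u$ of color 1 that shares a second neighbor with $h'$. Thus $h$ is fixed, and then so are $z_u$, $w$ and $z_w$.
\end{proof}

\begin{lemma}
If $G$ contains no 4-cycle, then $\chi_D(G)\le4$.
\end{lemma}

\begin{proof}
Here every vertex of color 4 outside the seed sees three colors. If some vertex $r$ has valence at most 2, give it color 4 and give its neighbors distinct colors from $\{1,2\}$. If $G$ is cubic and has a triangle $ruv$, let $w$ be the third neighbor of $r$. It is adjacent to neither $u$ nor $v$, and we color $r,u,v,w$ with $4,1,2,1$. In both cases $r$ is fixed, and then so are its neighbors.

So let $G$ be cubic of girth at least 5, and choose a vertex $r$. If no vertex has distance 3 from $r$, then $G$ is the Petersen graph, and $\chi_D(G)\le4$ by \cite{C}. Otherwise we use a variant of a configuration from \cite{C}. Take a shortest path $rx_1x_2x_3$ and write
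\[
N(r)=\{x_1,y,y'\},\quad N(y)=\{r,s,s'\},\quad N(x_1)=\{r,x_2,x_2'\},\quad N(x_2)=\{x_1,x_3,x_3'\}.
\]
Each of $x_3,x_2'$ is adjacent to at most one of $s,s'$. Choose the names so that $x_3$ is not adjacent to $s'$. Color
\[
r,\ x_1,\ y,\ y',\ x_2,\ x_3,\ s,\ s'\qquad\text{with}\qquad 4,\ 1,\ 1,\ 2,\ 4,\ 3,\ 2,\ 3.
\]
Color $x_2'$ properly with 2 or 3. If $x_3'$ has distance 3 from $r$, give it color 1. By the girth condition this coloring is proper.

The vertex $r$ is the only vertex of color 4 that does not see color 3, so it is fixed. So is $y'$. The vertex $x_1$ has two neighbors of color 4 and $y$ has one, so both are fixed. Their other neighbors are then fixed by their colors. So are the neighbors of $x_2$ at distance 3 from $r$.
\end{proof}

This completes the proof of Theorem \ref{main}(a).

\section{Twins}

Part (b) of the Main Theorem reduces to graphs without twins.

\begin{theorem}\label{twinfree}
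If $G$ is connected, has maximum valence $\Delta\ge2$, and has no twins, then $\chi_D(G)\le\Delta+10\log_2\Delta+13$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(b) from Theorem \ref{twinfree}]
Form $G'$ by making every twin class of $G$ a clique. Then $\Aut(G)\le\Aut(G')$, so $\chi_D(G)\le\chi_D(G')$. The maximum valence of $G'$ is at most $\Delta+t-1<2\Delta$.

Suppose $u,v$ are twins in $G'$. They are non-adjacent in $G'$, so they lie in different twin classes of $G$. A twin of $u$ in $G$ would be adjacent to $v$ in $G'$, hence in $G$, and then $u$ would be adjacent to $v$. So $u$ has no twin in $G$, and likewise neither has $v$. But then they have the same neighbors in $G$, a contradiction. Now apply Theorem \ref{twinfree} to $G'$.
\end{proof}

The canonical coloring is wasteful when both $W$ and $Y$ are big. To prove Theorem \ref{twinfree}, we let up to six vertices of an orbit share a color, and tell them apart through their neighbors. This keeps the color of a vertex small as long as it has many uncolored neighbors, which leaves room for those neighbors later. Counting how often an orbit can be halved is an idea from \cite{LPS}.

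Put $B=5+5\log_2\Delta$ and $L=2B+2$. A root $r$ gets color 0. All other vertices will get positive integers that are at most $\Delta+L$, which proves the theorem.

\subsection{Moves}

We maintain a finite set $C$ of colored vertices, a set of \emph{banned} colors at each uncolored vertex, and a group $\Gamma$ of automorphisms that preserves all these data. Initially $C=\{r\}$, nothing is banned, and $\Gamma$ is the stabilizer of $r$. All orbits of $\Gamma$ are finite.

A \emph{move} is given by an orbit $O$ of uncolored vertices and a nonempty independent set $S\subseteq O$. Let $a$ be the least positive color that the vertices of $O$ do not see and that is not banned at them. This does not depend on the vertex of $O$. We color $S$ with $a$, ban $a$ at all vertices of $O\setminus S$ with no neighbor in $S$, and replace $\Gamma$ by the setwise stabilizer of $S$ in $\Gamma$. The \emph{single move at $z$} is the move with $S=\{z\}$.

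In the final coloring, $S$ is exactly the set of vertices of $O$ with color $a$. By induction, every automorphism preserving the final coloring belongs to $\Gamma$ at all times.

Let $S$ be a $\Gamma$-invariant set of at most six colored vertices, and let $U$ be a $\Gamma$-invariant set. To \emph{resolve $S$ in $U$} means the following: as long as $U$ contains an uncolored vertex $z$ such that $N(z)\cap S$ is not $\Gamma$-invariant, make the single move at such a vertex. Each of these moves increases the number of orbits on $S$, so there are at most five.

\subsection{Phases}

Let $u(y)$ be the current number of uncolored neighbors of $y$. We proceed in phases. Before each phase the following will hold, as they do initially:
\begin{enumerate}
\item[(P1)] $\Gamma$ fixes $C$ pointwise;
\item[(P2)] every $y\in C$ has color $c(y)\le\Delta+L-u(y)/2$.
\end{enumerate}

Choose an uncolored vertex $z$ nearest to $r$, and let $X$ be its orbit. By (P1), the vertices of $X$ have the same nonempty set $Y$ of colored neighbors, so $s=|X|\le\Delta$. Each vertex of $X$ has the same number $d$ of neighbors in $X$, and the same number $k$ of neighbors outside $C\cup X$.

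If $d>s/6$, the phase is \emph{dense} and consists of the single move at $z$. Otherwise it is \emph{sparse} and has two parts.
\begin{enumerate}
\item While $X$ contains uncolored vertices, choose an orbit $O$ of such vertices. Choose an independent set $S\subseteq O$ that is maximal subject to $|S|\le6$, and call it a \emph{cluster}. Make the move given by $O$ and $S$, and then resolve $S$ in $X$.
\item Resolve each cluster of this phase in $V(G)$, one after another.
\end{enumerate}
Every phase is finite and colors $z$, so every vertex is eventually colored. It remains to show that (P1) and (P2) are preserved. Then (P1) makes the coloring distinguishing, and (P2) bounds the colors.

\begin{lemma}
Property (P1) holds at the end of each phase.
\end{lemma}

\begin{proof}
Vertices colored in earlier phases or by single moves are fixed by $\Gamma$. Suppose some $g\in\Gamma$ maps a vertex $x$ of a cluster $S$ to $x'\ne x$. Then $x'\in S$. As $x,x'$ are not twins, some vertex $w$ is adjacent to exactly one of them. This vertex is not fixed by $g$, and it is not in the independent set $S$.

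If $w$ is uncolored, or lies in a later cluster of this phase, then $N(w)\cap S$ is invariant by part 2 or part 1, respectively. This is impossible. So $w$ lies in an earlier cluster $S'$ of this phase. Then $x$ was still uncolored after $S'$ had been resolved in $X$, so $N(x)\cap S'$ is invariant. Hence $N(x')\cap S'=N(x)\cap S'$, again a contradiction.
\end{proof}

\begin{lemma}\label{bans}
Over the whole construction, single moves ban at most $B$ colors at any vertex $v$.
\end{lemma}

\begin{proof}
Every single move belongs to a dense phase or to a resolution. Consider those dense phases and resolutions that ban a color at $v$. We follow the size $\sigma$ of the orbit of $v$, which never increases.

A dense phase bans one color. Afterwards the orbit of $v$ lies in $X\setminus N(z)$. So $\sigma$ is divided by at least $6/5>2^{1/5}$, and $\sigma\le\Delta$ afterwards.

A resolution of $S$ bans at most five colors. Since $v$ was in the orbit of a vertex at which a move was made, the set $T=N(v)\cap S$ was not invariant under the group $\Gamma_0$ at the start of the resolution. At the end it is invariant, either because $v$ has been fixed or because the resolution has stopped. The stabilizer of $T$ in $\Gamma_0$ is a proper subgroup containing the stabilizer of $v$, so its orbit through $v$ is at most half as large as that of $\Gamma_0$. Thus $\sigma$ is divided by at least 2. Moreover $T\ne\emptyset$, and the new orbit of $v$ lies in the neighborhood of any vertex of $T$. So $\sigma\le\Delta$ afterwards.

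Hence the first of these events bans at most five colors and leaves $\sigma\le\Delta$. Each later one that bans $b$ colors divides $\sigma$ by at least $2^{b/5}$. The total is at most $5+5\log_2\Delta$.
\end{proof}

\begin{lemma}
Property (P2) holds at the end of each phase.
\end{lemma}

\begin{proof}
As $u(y)$ never increases, we only need to consider a vertex $v$ colored in this phase.

A cluster with fewer than six vertices is a maximal independent subset of its orbit, so its move bans nothing. Therefore the cluster moves of a sparse phase ban at most $s/6$ colors at each vertex of $X$. They ban none elsewhere, and all of $X$ is colored in that phase.

Suppose the phase is dense, or $v\notin X$. Then all bans at $v$ come from single moves, and Lemma \ref{bans} gives
\[
c(v)\le\Delta-u(v)+B+1\le\Delta+L-u(v)/2.
\]

Now let the phase be sparse and $v\in X$. Let $p$ be the number of positive colors on $Y$. Clearly $p\le|Y|\le\Delta-d-k$. At the start of the phase every $y\in Y$ has $u(y)\ge s$, so (P2) gives $p\le\Delta+L-s/2$. When $v$ is colored, its colored neighbors lie in $Y\cup X$. Averaging the two bounds for $p$, we obtain
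\begin{align*}
c(v)&\le p+d+\frac s6+B+1\\
&\le\frac12(\Delta-d-k)+\frac12\Bigl(\Delta+L-\frac s2\Bigr)+d+\frac s6+\frac L2\\
&=\Delta+L-\frac k2+\frac12\Bigl(d-\frac s6\Bigr)\le\Delta+L-\frac k2.
\end{align*}
At the end of the phase $u(v)\le k$, as required.
\end{proof}

This proves Theorem \ref{twinfree}.

\section{Degeneracy}

Let the vertex set $V$ of $G$ be listed in a finite or infinite sequence, and give each vertex $v$ a finite list $L(v)$ of positive integers. A \emph{pattern} is a map $\beta:V\to[m]$, for some $m$. Color the vertices in order. A color of $L(v)$ is \emph{available} at $v$ if no earlier neighbor has it, and we give $v$ the $\beta(v)$-th smallest available color. If this is always possible, we obtain a proper coloring $c_\beta$.

Automorphisms need not respect the order of the vertices, so $c_\beta$ may have symmetries that $\beta$ lacks. The next lemma says that this does not happen for a suitable translate of a given pattern. For edgeless $G$ it is the transfer theorem of Lei, Wang and Zhao \cite{LWZ}, and the device of choosing an extremal translate is theirs. They maximize sums of terms that each depend on one vertex. Here a change at one vertex can propagate through the graph, and we use a lexicographic order instead.

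\begin{lemma}[Transfer]\label{transfer}
Let $\Gamma$ be a group of permutations of $V$ that has finite orbits and is closed under pointwise convergence. Let $\alpha$ be a pattern such that $c_\beta$ is defined for all $\beta$ in $\mathcal B=\{\alpha\circ g:g\in\Gamma\}$. Then there is $\beta\in\mathcal B$ such that every $h\in\Gamma$ preserving $c_\beta$ also preserves $\beta$.
\end{lemma}

\begin{proof}
Well-order the pairs $(a,v)$, first by the color $a$ and then by the position of $v$. Encode a coloring $c$ by the word whose entry at $(a,v)$ is 1 if $c(v)=a$, and 0 otherwise.

Choose $\beta\in\mathcal B$ so that the word of $c=c_\beta$ is lexicographically largest. Such a choice exists also for infinite $V$. Indeed, $\Gamma$ is compact, hence so is $\mathcal B$, and each entry depends on finitely many values of the pattern. Maximizing the entries one after another therefore gives a chain of nonempty closed sets, whose intersection is nonempty.

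Let $h\in\Gamma$ preserve $c$, and suppose that $\gamma=\beta\circ h$ differs from $\beta$. Put $c'=c_\gamma$. Let $b$ be the least color $c(w)$ of a vertex $w$ with $\gamma(w)\ne\beta(w)$. The cycle of $h$ through such a vertex is finite and has color $b$ throughout. On this cycle $\gamma$ is a rearrangement of $\beta$. So there is a vertex $u$ with $c(u)=b$ and $\gamma(u)<\beta(u)$.

The words of $c$ and $c'$ differ at some pair $(a,v)$ with $a<b$. For otherwise the same colors below $b$ are available at $u$ in both colorings. There are $\beta(u)-1\ge\gamma(u)$ of them, so $c'(u)<b=c(u)$, which is such a difference.

Let $(a,v)$ be the first pair at which the words differ, so that $a<b$. The same colors up to and including $a$ are available at $v$ in both colorings. If $c(v)=a$, then $\gamma(v)=\beta(v)$ by the choice of $b$, and so $c'(v)=a$ as well. This is not a difference. Hence $c'(v)=a\ne c(v)$, and the word of $c'$ is larger than that of $c$. Since $\gamma\in\mathcal B$, this is a contradiction.
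\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
List the vertices so that each has at most $k$ earlier neighbors. Let $\Gamma=\Aut(G)$, and let $\alpha:V\to[D(G)]$ be a distinguishing coloring. With lists of size $D(G)+k$, at least $D(G)$ colors are always available, so Lemma \ref{transfer} applies. Every $\beta\in\mathcal B$ is distinguishing, and hence so is the proper coloring $c_\beta$ given by the lemma.
\end{proof}

\section{Motion}

We use the following result. Its proof depends on the classification of finite simple groups, which is not needed elsewhere in this paper.

\begin{theorem}[Babai {\cite[Theorem 1.2]{B22}}]\label{babai}
Consider the inverse limit of an infinite sequence of finite permutation groups with disjoint domains, acting on the union of the domains. This union has a 2-coloring that only the identity preserves.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(c)]
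Choose a vertex $r$ and let $\Gamma$ be its stabilizer in $\Aut(G)$. Let $S_n$ and $B_n$ be the sphere and the ball of radius $n$ about $r$. The group $\Gamma$ is closed and has finite orbits. We specify a pattern, an order and lists for Lemma \ref{transfer}.

\emph{The pattern.} As in \cite{B22}, suppose $g\in\Gamma$ fixes $S_n$ pointwise. The map that agrees with $g$ on $B_n$ and with the identity elsewhere is an automorphism moving finitely many vertices. So $g$ fixes $B_n$ pointwise. It follows that the groups induced on $S_{4i+2}$, $i\ge3$, form an inverse system, and that $\Gamma$ embeds in its limit. Let $P$ be the union of these spheres. Theorem \ref{babai} gives a pattern $\alpha:V\to\{1,2\}$ that equals 1 outside $P$ and is preserved by no non-identity element of $\Gamma$. Its translates have the same two properties.

\emph{The order.} Let $F_{-1}=\emptyset$, and let $F_n$ consist of $B_n$ and all finite components of $G-B_n$. These sets are finite and increasing, and every component of $G-F_n$ is infinite. List the sets $F_n\setminus F_{n-1}$ one after another. Within each, list the vertices by decreasing distance from $V\setminus F_n$, measured in $G-F_{n-1}$. Then every vertex has a later neighbor, and so has at most $\Delta-1$ earlier ones.

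\emph{The lists.} For $i\ge3$, let $M_i$ be a maximal independent subset of $S_{4i}$. Let $M_2$ be a maximal independent subset of the set of vertices of $S_8$ at distance 4 from $S_{12}$. The set $M=\{r\}\cup M_2\cup M_3\cup\cdots$ is independent, and no vertex of $P$ is in or adjacent to it. Give the vertices of $M$ the list $\{\Delta+1\}$, and all other vertices the list $[\Delta+1]$.

Let $\beta$ be any translate of $\alpha$. A vertex outside $M$ has at least two available colors. If it is also outside $P$, it takes the smallest, which is at most $\Delta$. Hence $\Delta+1$ is available at every vertex of $M$, and $c_\beta$ is defined. The color $\Delta+1$ occurs on all of $M$, and otherwise only in $P$.

Choose $\beta$ by Lemma \ref{transfer}. As in the subcubic case in \cite{IKPS}, we recognize $r$ as an isolated vertex of the top color. No other vertex of color $\Delta+1$ is within distance 5 of $r$. On the other hand, each vertex of $M_2$ is within distance 5 of $M_3$. For $i\ge3$, each vertex of $M_i$ is within distance 5 of $M_{i-1}$, and each vertex of $S_{4i+2}$ is within distance 3 of $M_i$. So every automorphism preserving $c_\beta$ fixes $r$. It then preserves $\beta$, and is the identity.
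\end{proof}

\section{Questions}

\paragraph{Question 1} (Logarithmic Term) Is $\chi_D(G)\le\Delta+t$ for every connected graph other than $C_6$?

By the reduction in Section 5, it would be enough to treat graphs without twins. Our logarithmic loss comes from Lemma \ref{bans}.

\paragraph{Question 2} (Regular Graphs) Does the bound $\Delta+D(G)-1$ of Corollary \ref{nonreg} hold for every finite connected regular graph other than $C_6$ with $D(G)\ge2$?

Theorem \ref{add} gives one color more. For cubic graphs the answer is yes, by Theorem \ref{main}(a) and $D(K_{3,3})=4$.

\paragraph{Question 3} (Infinite Motion) Do $\Delta$ colors suffice in Theorem \ref{main}(c)?

For $\Delta=2$ they do not, as the two-way infinite path needs three.

\end{document}
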